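\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\Tr{\mathrm{Tr}}
\def\diag{\mathrm{diag}}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{On the Broadcast Capacity\\of Arbitrary Reciprocal Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $n^{o(1)}$, the rate at which information can be broadcast in an arbitrary wireless network with $n$ nodes and total power $nP$. The channel matrix $H$ is known to the nodes, and the only assumption on it is reciprocity. For a partition $\cP$ of the nodes, let $H_\cP$ be the matrix $H$ with all links inside the parts deleted, and let $\Gamma(H)=\min_\cP\Vert H_\cP\Vert^2/(|\cP|-1)$. We prove that the minimum energy per bit for broadcasting is $1/\Gamma(H)$, up to a factor $\exp(O(\sqrt{\log n\log\log n}))$ that does not depend on $H$. At every SNR up to $\exp(n^{o(1)})$, the broadcast capacity is $\min\{1,nP\,\Gamma(H)\}$ up to a factor $n^{o(1)}$. The multiplicative gap previously known for general networks was of order $n^2$. The capacity is achieved by a hierarchical scheme in which back-and-forth beamforming with gain control links clusters of nodes into larger ones.
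\end{abstract}

\begin{IEEEkeywords}
wireless networks, broadcast capacity, minimum energy per bit, reciprocity, distributed beamforming
\end{IEEEkeywords}

\section{Introduction}
The capacity of a general Gaussian relay network is well approximated when rates are high. For a message sent to any set of destinations, the cut-set bound is achievable to within $O(n)$ bits, whatever the channel gains \cite{ADT,NNC}. This says nothing at low SNR, nor in a large network where the broadcast rate is at most logarithmic in $n$. A multiplicative approximation is then needed. To our knowledge, the best one for general networks is the factor $2D(D+1)$ of \cite{ADT}, where $D$ is the maximum degree. This is of order $n^2$ when all nodes hear each other.

Better results are known for particular networks. Niesen and Diggavi \cite{ND} obtained a factor $O(\log^4n)$ for diamond networks. Jain, Kulkarni and Verd\'u \cite{JKV} showed that flooding nearly minimizes the broadcast energy of random geometric networks when transmitters do not know the channel, so that beamforming is excluded. Beamforming changes the answer by a power of $n$. This was shown under line-of-sight propagation in \cite{MLO} for nodes on a line, and by Haddad and L\'ev\^eque \cite{HL,HL2} for nodes distributed uniformly in a square. In \cite{HL}, the broadcast capacity of every network is bounded by $P\Vert H\Vert^2$, and a back-and-forth beamforming scheme is designed for the uniform square. This leaves open whether a spectral quantity governs the broadcast capacity in general.

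We show that it does, under a total power constraint, for every network that obeys the reciprocity law $h_{jk}=h_{kj}$. No assumption is made on node positions, path loss, scattering or phases. The bound $P\Vert H\Vert^2$ cannot be the answer, since a single strong link makes it large. We refine it by minimizing over partitions of the nodes, and prove that the refined bound is achievable at low SNR up to a factor $n^{o(1)}$. The resulting formula is a spectral analogue of the theorem of Nash-Williams and Tutte on packing spanning trees \cite{NW,Tutte}.

The difficulty lies in the achievability. A general matrix offers no geometry from which to construct beams. Its leading singular vectors may be carried by a few nodes, or there may be so many of them that amplification favors no signal over the noise. Moreover, the energy crossing a cut may be spread so thinly that no single node can decode anything. We handle the first two problems with a convex program for the amplifier gains, which keeps many modes active at once and spreads them over the network. We handle the third through reciprocity: a cluster that can broadcast cheaply can act as a receive array at about the same cost.

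Several ingredients come from earlier work. Back-and-forth beamforming is taken from \cite{HL}, and its use as a power iteration is known in acoustics as iterative time reversal \cite{PWF}. Building antenna arrays recursively is the idea of hierarchical cooperation \cite{OLT}. The reversal of a linear scheme is a form of uplink-downlink duality \cite{VT,JGH}. Clusters are merged as in Bor\r{u}vka's algorithm, and our heavy-tailed transmit powers are in the spirit of precision sampling \cite{AKO}.

The scheme is described and analyzed in Section \ref{sec:scheme}. In Section \ref{sec:opt} we prove the matching upper bound, evaluate it for line-of-sight networks in any dimension, and discuss the assumptions.

\section{Model}\label{sec:model}
There are $n\ge3$ nodes with one antenna each. In time slot $t$, the vector of received signals is
$$
Y[t]=HX[t]+Z[t],
$$
where the noise entries are independent $\mathcal{CN}(0,1)$ variables. The complex matrix $H$ is fixed, known to all nodes, and has zero diagonal. We assume that it is \emph{reciprocal}: $H=H^{\mathsf T}$.

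Node $j$ has an independent message of rate $\sigma_jR_n$, which all nodes must decode. The shares $\sigma_j\ge0$ sum to one and are otherwise arbitrary. This covers both a single source and the case $\sigma_j=1/n$ of \cite{HL}. The signal $X_j[t]$ is any function of the message and past observations of node $j$. Over a block of $T$ slots, we impose the total power constraint
$$
\frac1T\sum_{t=1}^T\EE\Vert X[t]\Vert^2\le nP.
$$
Thus $P$ is the average power per node. In contrast with \cite{HL}, the budget may be shared unequally, as is usual in the study of energy per bit. The broadcast capacity $C_n$ is the supremum of the aggregate rates $R_n$ achievable with vanishing error probability. Logarithms are natural and rates are in nats, so the minimum energy per bit is $E_{\min}=\inf_{P>0}(nP\log2)/C_n$.

We write $\Vert\cdot\Vert$ for the spectral norm of a matrix and $\Vert\cdot\Vert_p$ for the $\ell_p$ norm of its singular values. For a partition $\cP$ of the nodes, let $H_\cP$ be obtained from $H$ by setting $h_{jk}=0$ whenever $j$ and $k$ lie in the same part. The \emph{spectral strength} of the network is
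\begin{equation}\label{eq:gamma}
\Gamma=\Gamma(H)=\min_{\cP:\,|\cP|\ge2}\ \frac{\Vert H_\cP\Vert^2}{|\cP|-1}.
\end{equation}
Except in Proposition \ref{prop:los}, all constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Hierarchical Back-and-Forth Beamforming Strategy}\label{sec:scheme}
Let us first see that decoding before forwarding can be very wasteful. Join a source to $k=n-2$ relays by links of gain $1$, and the relays to a hub by links of gain $\sqrt k$. If nodes stay silent until they have decoded, the rate is at most $nP$. However, $\Gamma\ge k/2$. Indeed, in a partition with $m$ parts, either the source is separated from all relays, or at least $(m-1)/2$ relays are separated from the hub. The scheme below therefore achieves a rate $n^{2-o(1)}P$ in this network at low SNR.\\

{\bf Scheme Description.} The scheme is built in $\ell$ levels. At the start of a level, the nodes are partitioned into \emph{clusters}. Each cluster has a root, which can use the cluster as a transmit or receive array. At the first level, the clusters are single nodes. Each level has two phases.\\

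\textbf{Phase 1. Back-and-Forth Beamforming.} The clusters are gradually joined into \emph{groups}. Some groups are declared left and others right. Every left cluster emits an independent signal, and the mixture bounces about $\log n$ times between the two sides without being decoded. The gains are set so that many right groups end up with a signal of unit order. If the initial powers are suitably uneven, many of these groups hear one left cluster that stands out. Each such group is linked to that cluster. This is repeated until the number of groups has dropped by a factor $n^{1/\ell}$.\\

\textbf{Phase 2. Forming New Clusters.} The links form a tree in each group. Signals travel along this tree partly in analog and partly in digital form, so that noise does not accumulate. The groups become the clusters of the next level.\\

After $\ell$ levels, the whole network is one cluster, and its root relays all messages.

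\begin{thm}\label{thm:ach}
There is an absolute constant $c>0$ such that, for every reciprocal $H$, every $P>0$ and every integer $\ell\ge1$,
$$
C_n\ge\left(\frac c{\log n}\right)^{6\ell+1}\min\left\{1,\ n^{1-2/\ell}P\,\Gamma(H)\right\}.
$$
In particular, $C_n\ge\min\{1,nP\,\Gamma(H)\}/\Delta_n$, where $\Delta_n=\exp(O(\sqrt{\log n\log\log n}))$.
\end{thm}

The proof requires a way of composing analog and digital operations, which we now set up. Throughout, $q$ is the smallest odd integer with $q\ge\log_2n$, so that $n^{1/q}\le2$. The nodes may use common randomness, which is removed at the end.

A \emph{pattern} is a family of disjoint sets of nodes $A$, each with its own root $r_A$, not necessarily in $A$. It is a \emph{matching} if all its sets are singletons. A pattern has \emph{price} $\kappa$ if, for all large $k$, there is a code that simultaneously sends $k$ bits from each root to all nodes of its set, never uses more than $\kappa k$ slots or total energy $\kappa k$, and has maximal error probability tending to zero.

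A \emph{linear protocol} is a fixed finite sequence of the following operations on complex variables held by the nodes.
\begin{enumerate}
\item A node forms a linear combination of its variables. The coefficients are bounded functions of the common randomness.
\item A \emph{slot}: the nodes transmit a vector $x$ and receive $Hx+z$ or $H^\dagger x+z$, as the protocol specifies. The second option is available because $H^\dagger x=\overline{H\bar x}$ by reciprocity.
\item A \emph{transfer} over a matching that has price $\kappa$ in both directions: each root passes a variable $x$ to its partner, who obtains $(1+\zeta)x$. The $\zeta$ are independent $\mathcal{CN}(0,\eta)$ variables, with $\eta=1/(16n)$.
\end{enumerate}
A transfer is an idealization of sending a quantized number, justified by Lemma \ref{lem:coding} below. The \emph{cost} of a protocol is its number of slots, plus the expected energy transmitted in them, plus $q\kappa$ for each transfer at price $\kappa$.

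A \emph{fan-out with error $\delta$} for a pattern is a linear protocol with an input $u_A$ at each root and an output $v_j$ at each $j\in A$, such that
$$
\EE(v_j\bar u_A)=1,\qquad\EE|v_j-u_A|^2\le\delta\qquad(j\in A)
$$
when the inputs are independent $\mathcal{CN}(0,1)$ variables. Its cost refers to these inputs. Shrinking a set, or deleting it and setting its input to zero, increases neither error nor cost.

To allow pipelining, a protocol may process a \emph{batch} of $b$ instances jointly. The conditions are then imposed on each instance, and the cost is divided by $b$. Since $b$ may be replaced by any multiple, finitely many protocols can be given a common batch size. The error bounds below hold instance by instance, whatever the correlation between instances.

We use five lemmas, whose proofs are given in the Appendix. The first converts a fan-out into an actual code.

\begin{lem}\label{lem:coding}
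A pattern that has a fan-out with error $1/2$ and cost $\kappa\ge1$ has price $O(\kappa)$.
\end{lem}

The second turns clusters into antenna arrays. We call the error of a protocol \emph{unbiased} if it has mean zero given the inputs and everything that preceded the protocol.

\begin{lem}\label{lem:array}
Consider a pattern with at most $N$ sets that has a fan-out with error $\delta$ and cost $\kappa\ge1$. Let $U$ be a matrix with one column for each set $A$, this column being a unit vector supported on $A$. There are linear protocols with unbiased errors for the following tasks.
\begin{enumerate}
\item[(a)] If the roots hold arbitrarily correlated inputs with $\EE|u_A|^2\le1$, every $j\in A$ obtains $u_A$ with mean square error at most $\delta$, at cost at most $\kappa$. Averaging $k$ runs gives error $\delta/k$ at cost $k\kappa$.
\item[(b)] If the roots hold a vector $w$ with $\EE ww^\dagger=\Sigma$, the nodes obtain $Uw+e$ at cost at most $\kappa$, where for all $1\le p\le\infty$
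$$
\Vert\EE ee^\dagger\Vert_p\le2\delta\Vert\Sigma\Vert_p.
$$
\item[(c)] If the nodes hold a vector $y$ with $\EE yy^\dagger\preceq\Sigma+\tau I$, where $\Sigma\succeq0$ and $\tau>0$, the roots obtain $U^\dagger y+e$ at cost at most $2\kappa$, where for all $1\le p\le\infty$
$$
\Vert\EE ee^\dagger\Vert_p\le3\delta\left(\Vert\Sigma\Vert_p+\tau N^{1/p}\right).
$$
\end{enumerate}
Moreover, if $\delta\le1/2$, every matching obtained by keeping at most one node of each set has price $O(\kappa)$ in both directions.
\end{lem}

The third lemma provides the amplifier gains. It says that, after a suitable attenuation of the rows, $q$ back-and-forth transmissions started from white inputs deliver power of order one to half of the receivers, and more than one to none.

\begin{lem}\label{lem:gain}
Let the rows of a matrix $F$ be divided into $m\le n$ blocks $F_1,\dots,F_m$. Assume that any $m/2$ or more of these blocks form a matrix of norm greater than $2$. Then there are gains $a_i\in(0,1]$ such that, if $\Phi$ has row blocks $a_iF_i$, the row blocks of $G=\Phi(\Phi^\dagger\Phi)^{(q-1)/2}$ satisfy
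$$
\Vert G_i\Vert_2^2\le1\ \text{ for all }i,\qquad\Vert G_i\Vert_2^2\ge1/2\ \text{ for at least $m/2$ values of }i.
$$
Moreover, $\Vert\Phi\Vert^2\le\Vert\Phi\Vert_{2q}^2\le m^{1/q}\le2$.
\end{lem}

The fourth lemma selects the two sides and a beam between them. It is the only place where definition \eqref{eq:gamma} enters the construction.

\begin{lem}\label{lem:beam}
Let $\Gamma>0$ and let $\cQ$ be a partition with $m\ge2$ parts. There exist disjoint unions of parts $\cL$ and $\cR$, with $\cR$ made of $m'\ge m/128$ parts, a vector $x\in\mathbb C^\cL$, and a diagonal matrix $0\preceq\Lambda\preceq10^3(m\Gamma)^{-1/2}I$, such that $F=\Lambda H_{\cR\cL}$ satisfies
$$
\Vert F\Vert\le300,\qquad\Vert F_Bx\Vert^2>8\Vert x\Vert^2/m'\quad\text{for every part }B\subset\cR.
$$
Here $H_{\cR\cL}$ is the channel matrix from $\cL$ to $\cR$, and $F_B$ consists of the rows of $F$ in $B$.
\end{lem}

The last lemma carries out Phase 2. A \emph{star forest} is a pattern none of whose roots lies in any of its sets. We view it as a graph, with each root joined to the nodes of its set. A partition is viewed as a pattern by choosing a root in each part.

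\begin{lem}\label{lem:tree}
Let a partition $\cP$ have a fan-out with error $1/2$ and cost $\kappa\ge1$. Consider a forest on the roots of $\cP$ which is a union of $r$ star forests, each having a fan-out with error $1/2$ and cost $\kappa'\ge1$. Merge the parts of $\cP$ whose roots lie in the same tree. The resulting partition has a fan-out with error $1/2$ and cost $O(\kappa+rq\kappa')$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:ach}]
We may assume that $\Gamma>0$. Let $K=n^{1/\ell}$. We first rescale $H$ so that
\begin{equation}\label{eq:scale}
\Gamma=qK^2,
\end{equation}
and undo this at the end. Suppose that a partition $\cP$ into $N$ clusters has a fan-out with error $1/2$ and cost $\kappa\ge1$. Let $\cQ$ be a partition into $m\ge\max\{2,N/K\}$ groups, each a union of clusters. In Steps 1 to 3, we construct $\Omega(m)$ links between these groups.

\emph{Step 1: beams and gains.} Apply Lemma \ref{lem:beam} to $\cQ$. For each cluster in $\cL$, choose a unit vector supported on it, of which the restriction of $x$ is a multiple. For each cluster in $\cR$, do the same with $Fx$. Let $U_\cL$ and $U_\cR$ have these vectors as columns.

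Divide the rows of $\widehat F=U_\cR^\dagger FU_\cL$ into $m'$ blocks according to the groups. The vector $\hat x=U_\cL^\dagger x$ satisfies $\Vert\hat x\Vert=\Vert x\Vert$ and $\Vert\widehat F_B\hat x\Vert=\Vert F_Bx\Vert$. Any $m'/2$ blocks therefore have squared norm greater than $4$, and Lemma \ref{lem:gain} applies to $\widehat F$. Its gains are constant on each group, so we may absorb them into $\Lambda$ and $F$. We then have
\begin{equation}\label{eq:phi}
\Phi=U_\cR^\dagger FU_\cL,\qquad F=\Lambda H_{\cR\cL},\qquad\Vert F\Vert\le300,\qquad\Vert\Phi\Vert_{2q}^2\le m^{1/q}.
\end{equation}
Let $G=\Phi(\Phi^\dagger\Phi)^{(q-1)/2}$. Its rows are indexed by the right clusters $j$ and its columns by the left clusters $s$. Setting $g_{Bs}=\sum_{j\subset B}|G_{js}|^2$, at least $m'/2$ right groups $B$ satisfy
\begin{equation}\label{eq:good}
1/2\le\sum_sg_{Bs}\le1.
\end{equation}
Finally, let $\tau=10^6N/(m\Gamma)$. Then $N\Vert\Lambda\Vert^2\le\tau$, and $\tau=O(1/(qK))$ by \eqref{eq:scale}.

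\emph{Step 2: back-and-forth beamforming.} We implement $G$ by $q$ hops. In each hop, we use Lemma \ref{lem:array} with $\delta\le1/q$, at cost $O(q\kappa)$.

In a forward hop, the left roots hold a vector $w$. By Lemma \ref{lem:array}(b), the left nodes obtain $\tilde x=U_\cL w+e$, and they transmit $\tilde x/\sqrt N$. The right nodes multiply their observations by $\sqrt N\Lambda$ and obtain $y=F\tilde x+z'$, with $\EE z'z'^\dagger\preceq\tau I$. By Lemma \ref{lem:array}(c), the right roots obtain
\begin{equation}\label{eq:hop}
U_\cR^\dagger y+e'=\Phi w+U_\cR^\dagger Fe+U_\cR^\dagger z'+e'.
\end{equation}
In a backward hop, the right nodes obtain $\tilde x=U_\cR w+e$ and transmit $\Lambda\tilde x/\sqrt\tau$ through $H^\dagger$. The left nodes multiply their observations by $\sqrt\tau$. This gives \eqref{eq:hop} with $\Phi^\dagger,F^\dagger,U_\cL$ in place of $\Phi,F,U_\cR$. In both directions, the slot uses energy at most $\EE\Vert\tilde x\Vert^2/N$.

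Start with independent $\mathcal{CN}(0,1)$ inputs $u$ at the left roots. All errors are unbiased, so the output $v$ after $q$ hops satisfies $\EE(v\,|\,u)=Gu$. Let $\Sigma_k$ be the second moment matrix at the roots after $k$ hops, with $\Sigma_0=I$. We must show that early errors are not amplified more than the signal. For this we measure $\Sigma_k$ in a norm that moves from the spectral norm to the trace:
$$
\nu_k=m^{-k/q}\,\Vert\Sigma_k\Vert_{q/k},\qquad\nu_0=1.
$$
Let $k<q$ and $p=q/(k+1)$. The four terms in \eqref{eq:hop} are uncorrelated. We bound the first by H\"older's inequality for Schatten norms and the others by Lemma \ref{lem:array}, using $\Vert F\Vert=O(1)$:
$$
\Vert\Sigma_{k+1}\Vert_p\le\Vert\Phi\Vert_{2q}^2\,\Vert\Sigma_k\Vert_{q/k}+O(1/q)\,\Vert\Sigma_k\Vert_p+O(\tau N^{1/p}).
$$
Here $\Vert\Sigma_k\Vert_p\le N^{1/q}\Vert\Sigma_k\Vert_{q/k}\le2\Vert\Sigma_k\Vert_{q/k}$, and $\tau N^{1/p}\le\tau Km^{1/p}=O(m^{1/p}/q)$. With \eqref{eq:phi}, this gives
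$$
\nu_{k+1}\le(1+O(1/q))\,\nu_k+O(1/q).
$$
Hence $\nu_k=O(1)$ for all $k\le q$. It follows that
\begin{equation}\label{eq:trace}
\Tr\,\Sigma_k\le N^{1-k/q}m^{k/q}\nu_k=O(N),\qquad\Tr\,\Sigma_q=O(m).
\end{equation}
By the first bound, each of the $q$ slots uses energy $O(1)$. The whole protocol thus costs $O(q^2\kappa)$.

\emph{Step 3: extracting links.} Keep this protocol fixed, but feed it the inputs $\sqrt{\gamma_s}\,u_s$. The powers $\gamma_s\in[1,4n]$ are the same for all instances of a batch. Draw them independently with $\PP(\gamma_s\ge t)=1/t$ for $1\le t\le4n$, so that $\EE\gamma_s=1+\log(4n)=O(q)$.

Call a right group $B$ \emph{captured} if $\gamma_sg_{Bs}\ge1$ for some $s$. When $g_{Bs}\ge1/(4n)$, this inequality has probability $g_{Bs}$. The remaining $s$ contribute at most $1/4$ to the sum in \eqref{eq:good}. A group satisfying \eqref{eq:good} is therefore captured with probability at least $1-e^{-1/4}>1/5$. The number $m''$ of captured groups thus has mean at least $m/1280$.

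Given $\gamma$, let $\omega_j$ be the output power at the right cluster $j$, and let $\kappa''$ be the cost. We apply a uniformly random cyclic shift to the instances before the protocol and undo it afterwards, so that $\omega_j$ is the same for every instance. Both $\omega_j$ and $\kappa''$ are affine in $\gamma$ with nonnegative coefficients. By Step 2, $\sum_j\omega_j$ has mean $O(qm)$ and $\kappa''$ has mean $O(q^3\kappa)$. For a small absolute constant $\varepsilon>0$, we can therefore fix $\gamma$ such that
$$
\frac{m''}m-\varepsilon\,\frac{\sum_j\omega_j}{qm}-\varepsilon\,\frac{\kappa''}{q^3\kappa}\ge\frac1{2560}.
$$
As $m''\le m$, this gives $m''=\Omega(m)$, $\sum_j\omega_j=O(qm)$ and $\kappa''=O(q^3\kappa)$.

At least half of the captured groups $B$ satisfy $\sum_{j\subset B}\omega_j=O(q)$. For each of them, choose $s$ with $\sum_{j\subset B}\gamma_s|G_{js}|^2\ge1$. Comparing the two sums, we find a cluster $j\subset B$ with
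$$
G_{js}\ne0,\qquad\omega_j\le O(q)\,\gamma_s|G_{js}|^2.
$$
Link the root of $s$ to the root of $j$, and let the latter divide its output by $\sqrt{\gamma_s}\,G_{js}$. Set all unused inputs to zero. The links form a star forest, and we have obtained a fan-out for it with error $O(q)$. By Lemma \ref{lem:array}(a), it also has a fan-out with error $1/2$ and cost $O(q^4\kappa)$.

\emph{Step 4: one level.} Every new link joins a right group to a left group, and each right group receives at most one link. Merging groups along these links thus creates no cycle and removes $\Omega(m)$ groups. Start from $\cQ=\cP$ and repeat, always with the same clusters $\cP$. After $r=O(q)$ rounds, at most $\max\{1,N/K\}$ groups remain. By Lemma \ref{lem:tree}, they form a partition that has a fan-out with error $1/2$ and cost $O(q^6\kappa)$.

\emph{Step 5: conclusion.} The partition into single nodes has a trivial fan-out, for which we take $\kappa=1$. After at most $\ell$ levels, the whole network is one cluster. It has a fan-out with error $1/2$ and cost $\kappa_\ell=(c_1q^6)^\ell$, for an absolute constant $c_1\ge1$. By the last assertion of Lemma \ref{lem:array}, any source can send its message to the root at price $O(\kappa_\ell)$. By Lemma \ref{lem:coding}, the root can then broadcast it at price $O(\kappa_\ell)$. The sources take turns. Since the bounds on time and energy hold surely, we may fix a value of the common randomness for which the average error probability is small.

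Undoing \eqref{eq:scale} multiplies all energies by $qK^2/\Gamma$. Each bit then takes $O(\kappa_\ell)$ slots and energy $O(\kappa_\ell\,qK^2/\Gamma)$. Adding idle slots to meet the power constraint, we achieve
$$
R_n=\Omega\left(\frac1{\kappa_\ell}\min\left\{1,\frac{nP\,\Gamma}{qK^2}\right\}\right).
$$
This proves the first bound. The second follows by taking $\ell=\lceil\sqrt{\log n/\log\log n}\,\rceil$.
\end{proof}

\section{Optimality of the Scheme}\label{sec:opt}
The upper bound refines \cite[Theorem IV.1]{HL}, which corresponds to the partition into single nodes.

\begin{thm}\label{thm:conv}
For every partition $\cP$ with at least two parts,
$$
C_n\le\frac n{|\cP|-1}\log\left(1+P\Vert H_\cP\Vert^2\right).
$$
In particular, $C_n\le\min\{nP\,\Gamma(H),\ 2\log(1+P\Vert H\Vert^2)\}$.
\end{thm}

\begin{proof}
Fix a part $A$. Its transmitted signals $X_A[t]$ are determined by its own messages and past observations. By Fano's inequality and the chain rule,
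\begin{align*}
TR_n\sum_{j\notin A}\sigma_j-o(T)&\le\sum_{t=1}^T\Big(h(Y_A[t]\,|\,X_A[t])-h(Z_A[t])\Big)\\
&\le\sum_{t=1}^T\sum_{j\in A}\log\left(1+\EE|(H_\cP X[t])_j|^2\right).
\end{align*}
In the second line, we subtracted the contribution of $X_A[t]$ from $Y_A[t]$ and used the Gaussian bound on entropy. Summing over the parts gives $TR_n(|\cP|-1)-o(T)$ on the left. By concavity and the power constraint, the sum on the right is at most $Tn\log(1+P\Vert H_\cP\Vert^2)$.
\end{proof}

Theorems \ref{thm:ach} and \ref{thm:conv} together give the characterization we were after.

\begin{cor}\label{cor:main}
For every reciprocal network and all shares $\sigma_j$,
$$
\frac{\log2}{\Gamma(H)}\le E_{\min}\le\Delta_n\,\frac{\log2}{\Gamma(H)}.
$$
Moreover, if $nP\,\Gamma(H)\le1$ or $P\Vert H\Vert^2\le\exp(n^{o(1)})$, then
$$
C_n=n^{\pm o(1)}\min\{1,\ nP\,\Gamma(H)\}.
$$
\end{cor}

Finding the scaling law of a given propagation model is now a matter of estimating matrix norms. We illustrate this for line-of-sight propagation in dimension $d$ with path loss exponent $\alpha>0$:
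$$
h_{jk}=\exp(2\pi ir_{jk})\,r_{jk}^{-\alpha/2},\qquad r_{jk}=|x_j-x_k|,
$$
where the positions $x_j$ are distinct points of a cube of side $L=n^{1/d}$.

\begin{prop}\label{prop:los}
Fix $d$ and $\alpha$. Assume that, for some integer $\rho=n^{o(1)}$, every unit cube contains at most $\rho$ nodes, and every cube of side $\rho$ inside the network contains at least one. Then
$$
n\,\Gamma(H)=n^{\pm o(1)}\max\{1,L^{d+1-\alpha}\}.
$$
\end{prop}

\begin{proof}
\emph{Lower bound.} Consider a partition $\cP$ with $m\ge2$ parts. Some two nodes in different parts are at distance $O(\rho)$. Hence $\Vert H_\cP\Vert\ge n^{-o(1)}$, which gives $n\Gamma\ge n^{-o(1)}$.

Next consider boxes of side $L/4$ along the first axis and $\varepsilon\sqrt L$ along the others, for a small constant $\varepsilon$. The network is covered by $O(L^{(d-1)/2})$ such boxes, and the two nodes above fit in one box. Some box therefore contains $k\ge\max\{2,\Omega(mL^{-(d-1)/2})\}$ nodes from distinct parts. One of its two translates by $\pm3L/8$ along the first axis lies in the network, and contains $k'=\Omega(L^{(d+1)/2}\rho^{-d})$ nodes.

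Between these two sets of nodes, $r_{jk}$ exceeds the difference of first coordinates by at most $1/8$. After multiplying rows and columns by suitable phases, all the corresponding entries of $H$ thus have real part $\Omega(L^{-\alpha/2})$. Each of the $k'$ nodes loses at most one of its $k$ entries in $H_\cP$. Testing against constant vectors gives
$$
\Vert H_\cP\Vert^2=\Omega(kk'L^{-\alpha})\ge mL^{1-\alpha}n^{-o(1)}.
$$

\emph{Upper bound.} Join two nodes if their distance is less than $1/(2\rho)$, and let $\cP$ consist of the connected components. A connected set of $\rho+1$ nodes would fit in a unit cube. So there are at least $n/\rho$ parts, each of diameter less than $1/2$.

Take a smooth partition of unity $1=\chi_0(r)+\sum_{R=1,2,4,\dots}\chi(r/R)$, with $\chi_0$ supported in $[0,2]$ and $\chi$ in $[1,4]$. Write $H_\cP=H_0+\sum_RH_R$ accordingly. Each row and column of $H_0$ has $O(\rho)$ nonzero entries, of size $O(\rho^{\alpha/2})$, so $\Vert H_0\Vert\le n^{o(1)}$. The entries of $H_R$ are $f_R(x_j-x_k)$, where $f_R(x)=e^{2\pi i|x|}|x|^{-\alpha/2}\chi(|x|/R)$. We have
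$$
|\hat f_R(\xi)|=O\left(R^{(d+1-\alpha)/2}(1+|\xi|)^{-d-1}\right).
$$
For $1/2\le|\xi|\le2$, this follows in polar coordinates, since the Fourier transform of the unit sphere is $O(r^{-(d-1)/2})$ at radius $r$ \cite[Ch.~VIII]{Stein}. For other $\xi$, the phase $|x|-\xi\cdot x$ has gradient $\Omega(1+|\xi|)$, and we integrate by parts $d+1$ times.

For any unit cube $Q$ of frequencies, majorizing its indicator by a Gaussian gives
$$
\int_Q\Big|\sum_kv_ke^{-2\pi i\xi\cdot x_k}\Big|^2d\xi\le O(1)\sum_{j,k}|v_j||v_k|e^{-\pi r_{jk}^2}=O(\rho)\Vert v\Vert^2.
$$
Fourier inversion and the Cauchy--Schwarz inequality on each $Q$ now yield $\Vert H_R\Vert=O(\rho R^{(d+1-\alpha)/2})$. Summing over the $O(\log n)$ values $R=O(L)$ completes the proof.
\end{proof}

The assumption holds with high probability for independent uniform positions. In free space ($\alpha=2$), the capacity at low SNR is therefore $n^{1/2\pm o(1)}P$ in the plane, which is the exponent of \cite{HL}, and $n^{2/3\pm o(1)}P$ in three dimensions.\footnote{Partitions are useful even in the model of \cite{HL}. The closest pair of nodes is there at distance of order $n^{-1/2}$, so $\Vert H\Vert^2$ is at least of order $n$. The estimate $\Vert H\Vert^2=O(n^{1/2+\epsilon})$ must be read with such near-field pairs excluded.}

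We end this section with two examples on the limits of Corollary \ref{cor:main}. First, $\Delta_n$ cannot be replaced by anything smaller than $\log n$. Take a path with $h_{i,i+1}=\sqrt i$, and let node $1$ be the only source. A partition with $m$ parts cuts at least $m-1$ edges, so $\Gamma\ge1$. But node $i$ needs power at least $R_n/i$, so $nP\ge R_n\log n$.

Second, the power that can be transferred across cuts no longer determines the capacity if we drop reciprocity, the common power budget, or the requirement that all nodes decode. This follows from the cut-set argument of \cite{ND}. Join $k$ relays by unit gains to a source and to a hub. Give power $p$ to the source and total power $p$ to the relays. With coherent relays, a power $\Omega(kp)$ crosses every cut between the source and the hub. Now place a random set $J$ of $j=\lceil\sqrt k\rceil$ relays on the side of the hub. Averaging the cut-set bound over $J$ and over time shows that the rate to the hub is at most
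$$
jp+\EE\Big|\sum_{i=1}^kX_i-\frac kj\sum_{i\in J}X_i\Big|^2\le jp+\frac kj\,p\le3\sqrt k\,p,
$$
whatever the hub transmits. So a factor of order $\sqrt k$ is lost if the hub is the only destination. The same loss occurs for broadcast if the hub has its own budget $kp$, or if its outgoing gains alone are raised to $\sqrt k$. In both cases, a power $\Omega(kp)$ can cross every cut between the source and any other node.

\section{Conclusion}
Under a total power constraint, the broadcast capacity and the minimum broadcast energy of any reciprocal network are determined, up to a factor $n^{o(1)}$, by its spectral strength. The scheme assumes full channel knowledge, and we have not tried to limit its delay. It remains open whether the factor $\Delta_n$ can be made polylogarithmic, whether $\Gamma(H)$ can be computed efficiently, and what replaces it under individual power constraints.

\appendix

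\begin{proof}[Proof of Lemma \ref{lem:coding}]
Condition on the common randomness of the fan-out. Each variable is then a fixed linear combination of the inputs, the channel noises and the transfer errors $\zeta x$. The transfer errors are uncorrelated with each other, with the inputs and with the noises. Each has variance $\eta s^2$, where $s^2$ is the conditional second moment of the variable $x$ being sent. Replacing each transfer error by an independent centered variable of variance $\eta s^2$ therefore changes no second moment.

Such an error is produced by subtractive dithering \cite{GS}. Quantize the real and imaginary parts of $x$ with step $\sqrt{6\eta}\,s$, after adding a shared dither that is uniform over one step, and let the receiver subtract the dither. The error is uniform on a square, has variance $\eta s^2$, and is independent of all earlier variables. The two quantization indices have second moment $O(1/\eta)=O(n)$, so a prefix code describes them with $O(q)$ bits on average. If $s=0$, nothing needs to be sent.

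We now have a system with the same energy and error as the fan-out, in which transfers carry bits. Since $u_A$ is Gaussian and $\EE|v_j-u_A|^2\le1/2$, we have $I(u_A;v_j)\ge\log2$ for all $j\in A$.

Run $k$ independent copies of this system in lockstep. As inputs, use codewords from independent random Gaussian codebooks with $\lfloor k/2\rfloor$ bits, one for each root and instance. The codebooks are part of the common randomness, so the copies are i.i.d.\ for any choice of messages. By the law of large numbers, with probability tending to one, the indices of each transfer fit in $O(qk)$ bits per root, and the energy of each node exceeds its mean by at most $k/n$. A node that would exceed these limits truncates its description or stops its analog transmissions. The indices are sent with the code of the matching concerned.

With probability tending to one, the real run thus coincides with the $k$ ideal copies. In these, the channel from $u_A$ to $v_j$ is memoryless, with mutual information above the rate of the codebook. By the random coding theorem, all nodes decode with probability tending to one. The time and energy per bit are $O(\kappa)$.
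\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:array}]
In this proof, $A$ ranges over all pairs of a set and an instance, and $j$ over all pairs of a node and an instance. Covariance identities are read on one instance at a time. Every run uses fresh randomness.

Let $z$ and $x$ collect the noises and the transmitted signals of all slots of the fan-out. By linearity,
\begin{equation}\label{eq:lin}
v=Gu+Jz,\qquad x=Su+Wz,
\end{equation}
with random matrices $G,J,S,W$ independent of $(u,z)$. Let $D$ be diagonal, with $D_{jj}=G_{jA}-1$ for $j\in A$, and let $J_j$ be row $j$ of $J$. The definition of a fan-out says that
\begin{equation}\label{eq:row}
\EE D=0,\qquad\EE|D_{jj}|^2+\sum_{A'\ne A}\EE|G_{jA'}|^2+\EE\Vert J_j\Vert^2\le\delta\qquad(j\in A).
\end{equation}
Its energy is $\sum_A\epsilon_A+\EE\Vert W\Vert_2^2$, where $\epsilon_A$ is the expected squared norm of column $A$ of $S$. Let the $\theta_A$ be independent and uniform on the unit circle.

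(a) The root feeds $\theta_Au_A$, and each $j\in A$ multiplies its output by $\bar\theta_A$. The error at $j$ is
\begin{equation}\label{eq:err}
D_{jj}u_A+\bar\theta_A\Big(\sum_{A'\ne A}\theta_{A'}G_{jA'}u_{A'}+J_jz\Big).
\end{equation}
It is unbiased. The phases remove all cross terms from its second moment and from the energy, so (a) follows from \eqref{eq:row}. They also make the second term of \eqref{eq:err} uncorrelated with all first terms, and with the second terms of all other sets.

Before proving (b) and (c), we record a norm bound. Let $\Psi$ be a linear map that preserves positive semidefiniteness, with $\Psi(I)\preceq\delta I$ and $\Tr\,\Psi(X)\le\delta\,\Tr X$ for $X\succeq0$. Then
\begin{equation}\label{eq:contr}
\Vert\Psi(X)\Vert_p\le\delta\Vert X\Vert_p\qquad(X\succeq0,\ 1\le p\le\infty).
\end{equation}
Indeed, if $(e_i)$ and $(f_k)$ are eigenbases of $X$ and $\Psi(X)$, the matrix with entries $f_k^\dagger\Psi(e_ie_i^\dagger)f_k$ maps the eigenvalues of $X$ to those of $\Psi(X)$. It is nonnegative, and its row and column sums are at most $\delta$.

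Let $B_A$ be the matrix whose row $j\in A$ is $U_{jA}\big((G_{jA'})_{A'\ne A},\,J_j\big)$, and let $C_A=\EE B_AB_A^\dagger$. By \eqref{eq:row}, $\Tr\,C_A\le\delta$. Writing $X_{[A]}$ for the diagonal block of $X$ on $A$, the bound \eqref{eq:contr} therefore applies to each of the maps
$$
X\mapsto\EE DXD^\dagger,\qquad X\mapsto\EE D^\dagger XD,\qquad X\mapsto\bigoplus_AX_{AA}C_A,\qquad X\mapsto\diag\big(\Tr(C_AX_{[A]})\big).
$$

(b) Apply (a) to $u_A=w_A/\sqrt{\Sigma_{AA}}$, with $u_A=0$ if $\Sigma_{AA}=0$. Each $j\in A$ multiplies its output by $U_{jA}\sqrt{\Sigma_{AA}}$. By \eqref{eq:err},
$$
\EE ee^\dagger\preceq\EE\big(DU\Sigma U^\dagger D^\dagger\big)+\bigoplus_A\Sigma_{AA}C_A,
$$
and \eqref{eq:contr} gives the claim.

(c) View the fan-out as a linear circuit, reverse all its wires and conjugate all its coefficients. Local operations remain local, and a transfer becomes a transfer in the opposite direction. A slot with $H$ becomes a slot with $H^\dagger$, and conversely. In such a slot, the transmitted signal now appears where the noise used to enter, and the noise enters where the signal used to be transmitted. The result is again a linear protocol, and its matrix is the adjoint of that in \eqref{eq:lin}. On input $\tilde y$ at the nodes, it delivers $G^\dagger\tilde y+S^\dagger z$ to the roots and transmits $J^\dagger\tilde y+W^\dagger z$.

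We run it with powers $\gamma_A>0$, to be chosen. Each $j\in A$ feeds $\tilde y_j=\sqrt{\gamma_A}\,\theta_A\bar U_{jA}y_j$, and the root multiplies its output by $\bar\theta_A/\sqrt{\gamma_A}$. The roots obtain $U^\dagger y+U^\dagger D^\dagger y+e'$, where
$$
e'_A=\frac{\bar\theta_A}{\sqrt{\gamma_A}}\Big(\sum_{A'\ne A}\sqrt{\gamma_{A'}}\,\theta_{A'}\sum_{j\in A'}\bar G_{jA}\bar U_{jA'}y_j+(S^\dagger z)_A\Big).
$$
Both errors are unbiased. As before, the $e'_A$ are uncorrelated with each other and with $U^\dagger D^\dagger y$. For $A'\ne A$, define
$$
I_{A\to A'}=\EE\Big|\sum_{j\in A}\bar G_{jA'}\bar U_{jA}y_j\Big|^2,\qquad\lambda_A=\EE\Big\Vert\sum_{j\in A}J_j^\dagger\bar U_{jA}y_j\Big\Vert^2.
$$
By the definition of $C_A$,
\begin{equation}\label{eq:sub}
\lambda_A+\sum_{A'\ne A}I_{A\to A'}=\Tr\big(C_A(\EE yy^\dagger)_{[A]}\big)\le\varphi_A:=\Tr(C_A\Sigma_{[A]})+\delta\tau.
\end{equation}
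Choose the powers to solve
\begin{equation}\label{eq:pc}
2\varphi_A\gamma_A=\epsilon_A+\frac1N+\sum_{A'\ne A}\gamma_{A'}I_{A'\to A}.
\end{equation}
In the unknowns $\varphi_A\gamma_A$, the matrix on the right is substochastic by \eqref{eq:sub}. The Neumann series thus gives a positive solution, and summing \eqref{eq:pc} yields $\sum_A\varphi_A\gamma_A\le\sum_A(\epsilon_A+1/N)$.

The energy is $\sum_A\gamma_A\lambda_A+\EE\Vert W\Vert_2^2$. As $\lambda_A\le\varphi_A$, the cost per instance is at most $\kappa+1\le2\kappa$. By \eqref{eq:pc}, $\EE|e'_A|^2\le2\varphi_A$, so
$$
\EE ee^\dagger\preceq U^\dagger\,\EE(D^\dagger\Sigma D)\,U+\delta\tau I+2\,\diag(\varphi_A).
$$
Together with \eqref{eq:contr}, this proves (c).

For the last assertion, restrict the fan-out to the matching and reduce its error to $1/6$ by (a). Then (c), with $\Sigma=0$, $\tau=1$ and $p=\infty$, gives a fan-out with error $1/2$ in the opposite direction. Lemma \ref{lem:coding} applies to both.
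\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
For $\mu\in(0,\infty)^m$, let $M=\sum_i\mu_iF_i^\dagger F_i$. The function
$$
\frac1q\Tr\,M^q+\sum_{i=1}^m(\mu_i-\log\mu_i)
$$
tends to infinity when some $\mu_i$ tends to $0$ or $\infty$, so it has a minimizer. At this point, $\mu_i\Tr(F_iM^{q-1}F_i^\dagger)=1-\mu_i$ for all $i$. Take $a_i=\sqrt{\mu_i}$. Then $M=\Phi^\dagger\Phi$, and the last identity reads
$$
\Vert G_i\Vert_2^2=1-\mu_i.
$$
Hence $\mu_i\le1$, $\Vert G_i\Vert_2^2\le1$ and $\Tr\,M^q=\Vert G\Vert_2^2\le m$. This gives the bounds on the norms of $\Phi$. The blocks $F_i$ with $\mu_i>1/2$ form a matrix of squared norm at most $2\Vert\Phi\Vert^2\le4$. By assumption, there are fewer than $m/2$ of them. All other blocks satisfy $\Vert G_i\Vert_2^2\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beam}]
We first claim that the rows of $H_\cQ$ belonging to any $k\ge1$ parts form a matrix $E$ with $\Vert E\Vert^2\ge k\Gamma/2$. For $k=m$, this follows from \eqref{eq:gamma}. Otherwise, merge the other parts into one, obtaining a partition $\cQ'$ with $k+1$ parts. The rows of $H_{\cQ'}$ in the $k$ chosen parts still form $E$. By reciprocity, its remaining rows form, apart from zeros, the transpose of a submatrix of $E$. Hence $k\Gamma\le\Vert H_{\cQ'}\Vert^2\le2\Vert E\Vert^2$, as claimed.

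Lemma \ref{lem:gain} therefore applies to $5H_\cQ/\sqrt{m\Gamma}$, with the parts as row blocks. Let $\Phi$ and $G$ be the resulting matrices, and let $M=\Phi^\dagger\Phi$. Draw $\xi\sim\mathcal{CN}(0,I_n)$ and set $w=M^{(q-1)/2}\xi$. By H\"older's inequality,
$$
\EE\Vert w\Vert^2=\Tr\,M^{q-1}\le n^{1/q}(\Tr\,M^q)^{1-1/q}\le2m.
$$
For at least $m/2$ parts $B$, the variable $\Vert\Phi_Bw\Vert^2=\Vert G_B\xi\Vert^2$ has mean at least $1/2$. Its second moment is at most twice its squared mean. By the Paley--Zygmund inequality, it is at least $1/4$ with probability at least $1/8$.

Put each part in $\cL$ independently with probability $1/2$, and write $w=w_\cL+w_{\cL^c}$. Since $\Phi_B$ vanishes on the columns of $B$, changing the sides of all the other parts exchanges $\Phi_Bw_\cL$ and $\Phi_Bw_{\cL^c}$. Given $w$, it thus holds with probability at least $1/4$ that $B$ is outside $\cL$ and $\Vert\Phi_Bw_\cL\Vert\ge\Vert\Phi_Bw\Vert/2$.

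Let $\cR$ be the union of the parts $B$ outside $\cL$ with $\Vert\Phi_Bw_\cL\Vert^2\ge1/16$, and let $m'$ be their number. We have shown that $\EE m'\ge m/64$. Some outcome therefore satisfies
$$
m'-\Vert w\Vert^2/256\ge m/128.
$$
For this outcome, $m'\ge m/128$ and $\Vert w\Vert^2\le256m'$. Take $x=w_\cL$ and $F=200\,\Phi_{\cR\cL}$. Then $F=\Lambda H_{\cR\cL}$ with $\Lambda$ as required, $\Vert F\Vert\le200\sqrt2\le300$, and $\Vert F_Bx\Vert^2\ge2500>8\Vert x\Vert^2/m'$ for every part $B\subset\cR$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
Choose a root in each tree, and orient the edges away from it. Following \cite{ST}, call an edge \emph{heavy} if the subtree of the child has more than half as many vertices as that of the parent, and \emph{light} otherwise. Each vertex has at most one heavy child, and each path from the root has at most $\log_2n\le q$ light edges.

In each star forest, we divide the edges into three classes.
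\begin{itemize}
\item Light edges oriented from the center of a star to a leaf. We serve them by the fan-out of the star forest, in the form of Lemma \ref{lem:array}(a), with its error reduced to $1/(16q)$. This costs $O(q\kappa')$.
\item Heavy edges oriented from the center to a leaf. Each star has at most one.
\item Edges oriented from a leaf to the center. Each star has at most one, since the center has at most one parent.
\end{itemize}
By Lemma \ref{lem:array}, the last two classes are matchings with price $O(\kappa')$ in both directions. We serve them by transfers, at cost $O(q\kappa')$. So in one step, of cost $O(rq\kappa')$ per instance, every vertex can pass a batch of values to all its children.

We process $n$ batches in $2n$ steps. In step $t$, a vertex at depth $h$ passes on batch $t-h$, or zeros if there is no such batch. Finally, each root of $\cP$ distributes its values to its own part. It uses the fan-out of $\cP$ with error reduced to $1/16$, again in the form of Lemma \ref{lem:array}(a). In all these uses of Lemma \ref{lem:array}(a), inputs are divided by $\sqrt2$ and outputs multiplied by $\sqrt2$. The total cost per instance is $O(\kappa+rq\kappa')$, provided that all values have second moment at most $2$.

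We verify this by induction over the steps. The successive errors are unbiased, and therefore uncorrelated. A value passes through at most $q$ light edges, at most $n$ transfers and one final fan-out. Its mean square error is thus at most
$$
q\cdot\frac2{16q}+n\cdot2\eta+\frac2{16}=\frac38.
$$
Its second moment is then at most $11/8$, which closes the induction. The protocol is therefore a fan-out with error at most $1/2$.
\end{proof}

\end{document}
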